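\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}[1]{\langle #1\rangle_{\lambda}}
\newcommand{\bn}[1]{[\![#1]\!]}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[VMO coefficients by change of weight]
{Higher-order equations with VMO assumptions and general boundary
conditions: a proof by change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

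\begin{abstract}
We give a short proof of the weighted $L_p(L_q)$-estimates of Dong and
Gallarati for higher-order parabolic and elliptic equations on the half
space, with VMO leading coefficients and boundary operators of
Lopatinskii--Shapiro type. We multiply the weight by a cutoff function of
the coefficients themselves. This reduces the problem to constant
coefficients, where the estimate is read off from the Fourier solution
formula. The proof needs no mean oscillation estimates, sharp functions or
commutator theorems, and it quotes no regularity theorem for partial
differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Quasilinear parabolic problems are commonly solved by linearization and a
fixed point argument, see \cite{Lun}. The linear input is often an estimate
in $L_p(L_q)$, and it is most useful when it asks little of the
coefficients.

This paper is concerned with such estimates for
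\begin{equation}\label{eq:problem}
\begin{dcases}
u_t+(\lambda+A)u=f & \text{in } (-\infty,T)\times\R^d_+,\\
B_ju=g_j & \text{on } (-\infty,T)\times\R^{d-1},\quad j=1,\dots,m.
\end{dcases}
\end{equation}
Here $A$ is elliptic of order $2m$, and its leading coefficients have small
mean oscillation in $(t,x)$ at small scales, as VMO functions do. The
operator $B_j$ has order $m_j<2m$ and constant leading coefficients. The
operators are linked by the Lopatinskii--Shapiro condition, for which we
refer to \cite{ADN,AV}.

Two lines of work lead to this problem. The first deals with discontinuous
coefficients and particular boundary conditions. Chiarenza, Frasca, and
Longo \cite{CFL} treated VMO coefficients through commutators of singular
integrals, and a weighted form of this method for parabolic systems in the
whole space appears in \cite{HHH}. Krylov \cite{Kry} replaced the
commutators by bounds for sharp functions; see \cite{DO} for a recent
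account. Dong and Kim \cite{DK11,DK18} carried his method to higher-order
Dirichlet problems and to mixed norms with Muckenhoupt weights.

The second line is the theory of maximal regularity. It admits general
boundary conditions but requires continuous leading coefficients. See Denk,
Hieber, and Pr\"uss \cite{DHP,DHP07}, and Lindemulder \cite{Lin} for power
weights.

Dong and Gallarati \cite{DG} joined the two lines. Their main theorem, which
we prove anew, reads as follows in outline.

\begin{theorem}
Let $p,q\in(1,\infty)$. If $\lambda$ is large, then solutions of
\eqref{eq:problem} satisfy
\[
\|u_t\|+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|
\le C\|f\|+C\sum_{j=1}^m\big(\|g_j\|_{\F^{k_j}}+\lambda^{k_j}\|g_j\|\big),
\]
where $\|\cdot\|$ is the $L_p(L_q)$-norm, $k_j=1-m_j/(2m)-1/(2mq)$, and
$\F^{k_j}$ is the trace space \eqref{eq:F}. If $g_j=0$ and the $B_j$ have no
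lower-order terms, the same holds with Muckenhoupt weights in $t$ and in $x$.
\end{theorem}

The precise statement is Theorem \ref{thm:main}, and Remark \ref{rem:compare}
compares it with the wording of \cite{DG}.

The proof in \cite{DG} starts from the solvability theory of \cite{DHP07}.
It derives boundary H\"older estimates by iteration and bootstrapping, proves
a Poincar\'e inequality adapted to the boundary operators, and adds a space
variable to deal with $\lambda$. The resulting mean oscillation estimates are
combined with the interior ones of \cite{DK18} and with a weighted sharp
function theorem. The sequel \cite{DG2} uses the theorem as an ingredient,
and we know of no other proof.

We replace all of these steps by one observation. Let $a$ be the vector of
leading coefficients. Freezing it at a value $c$ produces the error
$|a-c|\,|D^{2m}u|$, which is harmless on the set where $a$ is close to $c$.
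This set is only measurable, so the solution cannot be localized to it, but
the weight can. Let $\psi$ be a Lipschitz function of $a$ which equals $1$
when $a$ is near $c$ and a small $\delta>0$ when $a$ is far from $c$. If the
mean oscillation of $a$ is small enough and $W\in A_q$, then $\psi^qW\in A_q$
with a constant \emph{independent of $\delta$}. The constant coefficient
estimate with this weight controls $D^{2m}u$ on the set in question, up to an
error of order $\delta$. Finitely many such sets cover the domain. This
argument is Lemma \ref{lem:local}. It requires a weighted estimate for
constant coefficients, which we prove directly. The tools taken from the
literature are classical ones: maximal inequalities, the reverse H\"older
inequality, Mikhlin's theorem, and extrapolation.

To our knowledge the localization in the range of the coefficients is new.
Its closest relative is the argument of Coifman, Rochberg, and Weiss
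\cite{CRW}, who obtain commutator bounds from the fact that $e^{\varepsilon
b}$ is a Muckenhoupt weight for $b\in\mathrm{BMO}$ and small $\varepsilon$.
Lemma \ref{lem:weight} is a variant of that fact. The other ingredients are
adapted from known ones. The solution formula is classical \cite{AV,DHP}, and
writing traces as integrals in the normal variable goes back to Volevich
\cite{Vol}. The domination of the boundary term by a positive operator
follows \cite{CFL}, the passage to mixed norms follows \cite{DK18}, and the
extension of boundary data is a standard dyadic construction, cf.\
\cite{JS,Lin}. We treat a priori estimates only and do not discuss existence.

Section \ref{sec:prelim} collects the tools and the notation, and Section
\ref{sec:main} states the assumptions and the results. Constant coefficients
are treated in Section \ref{sec:const}. Section \ref{sec:proof} contains the
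change of weight and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T\in(-\infty,\infty]$, $p,q\in(1,\infty)$, $q'=q/(q-1)$, and
$x=(x_1,x')$. We set
\[
I=(-\infty,T),\qquad \Omega=I\times\R^d_+,\qquad
\Gamma=I\times\{0\}\times\R^{d-1},\qquad n=d+2m,
\]
where $\R^d_+=\{x_1>0\}$, and $\R^{d+1}_+=\R\times\R^d_+$. If $d=1$,
everything involving $x'$ is to be omitted.

\subsection{$A_p$-weights}

A \emph{cube of side $r$} in $\R^{d+1}$ is the product of an open time
interval of length $r^{2m}$ and $d$ open intervals of length $r$. We write
$(f)_Q$ for the average of $f$ over $Q$, put
$\osc(f,Q)=(|f-(f)_Q|)_Q$, and denote by $\cM$ the maximal operator over
cubes. For a positive measurable function $W$ on an open set $G$, let
\[
[W]_{q,G}=\sup_{\text{cubes }Q\subset G}(W)_Q\,(W^{1-q'})_Q^{q-1}.
\]
The classes $A_p(I)$ and $A_q(\R^d_+)$, with constants $[v]_p$ and $[w]_q$,
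are defined by the same formula with intervals and ordinary cubes. Using half
balls instead changes $[w]_q$ by a bounded factor.

If $W$ is given on a cube $Q$, repeated even reflection in the faces extends
it to $\R^{d+1}$, and
\begin{equation}\label{eq:reflect}
[W]_{q,\R^{d+1}}\le 3^{(d+1)q}[W]_{q,Q}.
\end{equation}
Indeed, a cube smaller than $Q$ is folded, at most $2^{d+1}$-to-one, into a
subcube of $Q$ of its own size. A larger cube $Q'$ is covered by at most
$3^{d+1}|Q'|/|Q|$ copies of $Q$.

\begin{theorem}\label{thm:tools}
Let $[W]_{q,\R^{d+1}}\le\Lambda$. The following hold with constants that
depend on $W$ only through $\Lambda$.
\begin{enumerate}[\rm(i)]
\item $\cM$ is bounded on $L_q(\R^{d+1},W)$.
\item There is $r>1$ such that $(W^r)_Q^{1/r}\le C(W)_Q$ for all cubes $Q$.
\item If $M(\tau,\xi)$ is smooth away from the origin and
\[
|\partial_\tau^l\partial_\xi^\gamma M|\le
C_{l,\gamma}\big(|\tau|^{\frac1{2m}}+|\xi|\big)^{-2ml-|\gamma|}
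\quad\text{for all }l,\gamma,
\]
then $M$ is a Fourier multiplier on $L_q(\R^{d+1},W)$. Its norm is bounded in
terms of $d,m,q,\Lambda$ and finitely many $C_{l,\gamma}$.
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite{Cal}, and for (iii) see \cite{Lor}. Since
$[W^{1-q'}]_{q',G}=[W]_{q,G}^{q'-1}$, these statements also apply to
$W^{1-q'}$ with the exponent $q'$. We use Rubio de Francia's extrapolation
theorem in the form of \cite[Theorem 2.5]{DK18}.

\begin{theorem}\label{thm:extra}
Let $v\in A_p(I)$. There is $\Lambda_0=\Lambda_0(p,q,[v]_p)\ge1$ with the
following property. If $F,G$ are measurable and
$\|F\|_{L_q(I,\tilde v)}\le\|G\|_{L_q(I,\tilde v)}$ for all $\tilde v$ with
$[\tilde v]_q\le\Lambda_0$, then $\|F\|_{L_p(I,v)}\le4\|G\|_{L_p(I,v)}$.
\end{theorem}

\subsection{Function spaces and notation}

Let $D=-i\nabla_x$. We denote by $\cW$ the space of functions $u$ on $\Omega$
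for which $u_t$ and $D^\alpha u$, $|\alpha|\le2m$, are integrable on bounded
subsets of $\Omega$. For $u\in\cW$ and $|\beta|<2m$, the trace of $D^\beta u$
on $\Gamma$ is well defined. For $\lambda>0$ we introduce the function
\[
\la u=|u_t|+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}|D^\alpha u|.
\]
The norm of $L_p(I,v;L_q(\R^d_+,w))$ is written $\|\cdot\|_{p,q,v,w}$, and
$W^{1,2m}_{p,q,v,w}$ consists of the $u\in\cW$ with
$\|\la u\|_{p,q,v,w}<\infty$. The weights are dropped from the notation when
$v=w=1$. We also use $\|\cdot\|_{p,q}$ for the norm of
$L_p(I;L_q(\R^{d-1}))$, and $\|\cdot\|_q$ for that of $L_q(\R^{d-1})$.

On $\R$ and on $\R^{d-1}$, fix $\varphi_0$ with $\hat\varphi_0$ smooth, equal
to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Let
$\hat\varphi_\nu(\xi)=\hat\varphi_0(2^{-\nu}\xi)-\hat\varphi_0(2^{1-\nu}\xi)$
for $\nu\ge1$. The Besov and Triebel--Lizorkin norms are
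\begin{align*}
\|g\|_{B^s_{q,q}(\R^{d-1})}
&=\big\|(2^{\nu s}\|\varphi_\nu*g\|_q)_{\nu\ge0}\big\|_{\ell_q},\\
\|g\|_{F^\kappa_{p,q}(\R;L_q)}
&=\big\|(2^{\nu\kappa}\|\varphi_\nu*g\|_q)_{\nu\ge0}\big\|_{L_p(\R;\ell_q)},
\end{align*}
with convolution in $x'$ and in $t$, respectively. On $I$ the second space is
defined by restriction. We put
\begin{equation}\label{eq:F}
\F^\kappa=F^\kappa_{p,q}(I;L_q(\R^{d-1}))\cap
L_p(I;B^{2m\kappa}_{q,q}(\R^{d-1})).
\end{equation}

\subsection{Interpolation and traces}

This subsection is needed only for part (ii) of the main theorem. Fix
$\lambda\ge1$ and $\ell\in\{0,\dots,2m-1\}$, and let
$\kappa=1-\ell/(2m)-1/(2mq)\in(0,1)$. Let $\nu_0$ be the least integer with
$2^{2m\nu_0}\ge\lambda$. For a function $g$ on $\Gamma$ define
\begin{gather*}
e_\nu(t)=2^{2m\nu}\int_0^{2^{-2m\nu}}\|g(t)-g(t-\sigma)\|_q\,d\sigma
+\|\varphi_{\nu+1}*_{x'}g(t)\|_q,\\
\bn g_\ell=\lambda^\kappa\|g\|_{p,q}
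+\big\|(2^{2m\kappa\nu}e_\nu)_{\nu\ge\nu_0}\big\|_{L_p(I;\ell_q)}.
\end{gather*}

\begin{lemma}\label{lem:trace}
The following hold with $C$ independent of $\lambda$ and $T$.
\begin{enumerate}[\rm(i)]
\item $\bn g_\ell\le C(\|g\|_{\F^\kappa}+\lambda^\kappa\|g\|_{p,q})$.
\item Let $|\beta|<\ell$ and $\theta=1-\ell/(2m)$. Suppose that the
$x'$-derivatives of $b$ of orders $0,\dots,2m-\ell$ and its $C^\theta$
seminorm in $t$ are bounded by $K$. Then
$\bn{bD^\beta u|_\Gamma}_\ell\le CK\lambda^{-\frac1{2mq}}\|\la u\|_{p,q}$
for $u\in W^{1,2m}_{p,q}$.
\item If $\bn g_\ell<\infty$, there is $h\in W^{1,2m}_{p,q}$ with
$D_1^\ell h=g$ on $\Gamma$ and $\|\la h\|_{p,q}\le C\bn g_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The second term of $e_\nu$ is controlled by the Besov norm. The first
involves only times before $t$, so we may replace $g$ by any extension to
$\R$. Write $g=\sum_lg_l$ with $g_l=\varphi_l*_tg$, and let $G_l$ be the
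one-dimensional maximal function of $\|g_l\|_q$. Then
\[
2^{k}\int_0^{2^{-k}}\|g_l(t)-g_l(t-\sigma)\|_q\,d\sigma
\le C\min\{1,2^{l-k}\}G_l(t).
\]
This is clear for $l\ge k$. For $l<k$, differentiate
$g_l=2^{l+1}\varphi_0(2^{l+1}\cdot)*g_l$ to get
$\|g_l'(t-\sigma)\|_q\le C2^lG_l(t)$ for $|\sigma|\le2^{-l}$. Now multiply by
$2^{k\kappa}$, sum over $l$, and take $k=2m\nu$. As $0<\kappa<1$, the claim
follows from Young's inequality for sequences and the boundedness of the
maximal operator on $L_p(\R;\ell_q)$ \cite{FS}.

(ii) Let $K=1$, $g=bD^\beta u|_\Gamma$, and $U=\|\la u\|_{p,q}$. The trace
maps $W^1_q(\R^d_+)$ to $L_q(\R^{d-1})$ and $|\beta|+1\le\ell$. Hence
\[
\|g\|_{p,q}\le C\|u\|_{L_p(W^\ell_q)}\le C\lambda^{-\theta}U,\qquad
\|g\|_{L_p(W_q^{2m-\ell})}\le CU.
\]
For $\delta_\sigma u=u-u(\cdot-\sigma)$, the interpolation inequality in $x$
gives
\[
\|\delta_\sigma u\|_{L_p(W^\ell_q)}\le
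C\|\delta_\sigma u\|_{p,q}^{\theta}
\|\delta_\sigma u\|_{L_p(W^{2m}_q)}^{1-\theta}\le C\sigma^\theta U,
\]
so $\|\delta_\sigma g\|_{p,q}\le C\sigma^\theta U$. Therefore
$\|e_\nu\|_{L_p}\le C2^{-2m\theta\nu}U$, that is,
$2^{2m\kappa\nu}\|e_\nu\|_{L_p}\le C2^{-\nu/q}U$. Sum over $\nu\ge\nu_0$.

(iii) Take $\vartheta\in C_c^\infty((0,1))$ with integral one. Let $T_\nu$ be
convolution in $t$ with $2^{2m\nu}\vartheta(2^{2m\nu}\cdot)$, and $S_\nu$
convolution in $x'$ with $\varphi_0+\dots+\varphi_\nu$. Put
$g_{\nu_0}=T_{\nu_0}S_{\nu_0}g$ and, for $\nu>\nu_0$,
\[
g_\nu=T_\nu S_\nu g-T_{\nu-1}S_{\nu-1}g
=(T_\nu-1)S_\nu g-(T_{\nu-1}-1)S_{\nu-1}g+\varphi_\nu*_{x'}g.
\]
Let $y_\nu(t)=\|g_\nu(t)\|_q+2^{-2m\nu}\|\partial_tg_\nu(t)\|_q$. Since
$\int\vartheta=1$ and $\int\vartheta'=0$, we have $y_\nu\le Ce_{\nu-1}$ for
$\nu>\nu_0$. Also $\|y_{\nu_0}\|_{L_p}\le C\|g\|_{p,q}$. Choose
$\chi\in C_c^\infty([0,1))$ with $D^\ell\chi(0)=1$, and set
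\[
h=\sum_{\nu\ge\nu_0}2^{-\nu\ell}\chi(2^\nu x_1)g_\nu(t,x').
\]
For $2^{-k-1}\le x_1<2^{-k}$, Bernstein's inequality in $x'$ and
$\lambda\le2^{2m\nu}$ give
$\|\la h(t,x_1,\cdot)\|_q\le C\sum_{\nu_0\le\nu\le k}2^{\nu(2m-\ell)}y_\nu(t)$.
By Young's inequality,
\[
\|\la h(t)\|_{L_q(\R^d_+)}^q
\le C\sum_k\Big(\sum_{\nu_0\le\nu\le k}2^{\frac{\nu-k}q}
2^{2m\kappa\nu}y_\nu(t)\Big)^q
\le C\sum_{\nu\ge\nu_0}\big(2^{2m\kappa\nu}y_\nu(t)\big)^q.
\]
This proves the bound and, applied to the tails, the convergence of the
series in $W^{1,2m}_{p,q}$. The traces of $D_1^\ell$ of the partial sums are
$T_\nu S_\nu g$, and they converge to $g$.
\end{proof}

\section{Assumptions and main results}\label{sec:main}

We consider operators with measurable complex coefficients,
\[
A=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha,\qquad
B_j=\sum_{|\beta|\le m_j}b_{j\beta}(t,x)D^\beta,\qquad 0\le m_j<2m,
\]
and denote their principal parts by $A_\sharp$ and $B_{j,\sharp}$.

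\subsection{Assumptions on $A$ and $B_j$}

Let $a=(a_\alpha)_{|\alpha|=2m}$. For a constant vector
$c=(c_\alpha)_{|\alpha|=2m}$ put $|c|=\max_\alpha|c_\alpha|$ and
$c(\xi)=\sum_\alpha c_\alpha\xi^\alpha$. We call $c$ \emph{elliptic} if
$\re c(\xi)>0$ for all $\xi\in\R^d\setminus\{0\}$. An elliptic $c$ satisfies
the \emph{Lopatinskii--Shapiro condition} if, whenever $\re z\ge0$,
$\xi'\in\R^{d-1}$, and $(z,\xi')\neq0$, the problem
\begin{equation}\label{eq:ode}
(z+c(D_s,\xi'))\Phi=0\quad(s>0),\qquad
B_{j,\sharp}(D_s,\xi')\Phi(0)=y_j\quad(j=1,\dots,m)
\end{equation}
has, for each $y\in\C^m$, exactly one solution tending to $0$ as
$s\to\infty$.

Fix $K\ge1$, $R_0\in(0,1]$, a compact set $\cK\subset\{|c|\le K\}$ of
elliptic vectors, and a compact set $\cK_0\subset\cK$ of vectors satisfying
the Lopatinskii--Shapiro condition.

\begin{enumerate}
\item[\textbf{(A)}] $|a_\alpha|\le K$ for all $\alpha$, the function $a$
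takes its values in $\cK$, and $\osc(a,Q)\le\rho$ for all cubes
$Q\subset\Omega$ of side at most $R_0$.
\item[\textbf{(B)}] $b_{j\beta}$ is constant for $|\beta|=m_j$. For
$|\beta|<m_j$, its $x$-derivatives of orders $0,\dots,2m-m_j$ and its
$C^{1-m_j/(2m)}$ seminorm in $t$ are bounded by $K$.
\item[\textbf{(LS)}] $a(t,x)\in\cK_0$ whenever $x_1<R_0$.
\end{enumerate}

By the \emph{data} we mean $d$, $m$, $K$, $\cK$, $\cK_0$, and the operators
$B_{j,\sharp}$. Recall that $k_j=1-m_j/(2m)-1/(2mq)$.

\begin{theorem}\label{thm:main}
Let $T\in(-\infty,\infty]$, $p,q\in(1,\infty)$, $v\in A_p(I)$, and
$w\in A_q(\R^d_+)$. There are $\rho\in(0,1)$ and $C$, depending only on the
data, $p$, $q$, $[v]_p$, $[w]_q$, and there is $\lambda_0\ge1$, depending
also on $R_0$, with the following property. Assume {\rm(A)}, {\rm(B)},
{\rm(LS)}, let $\lambda\ge\lambda_0$, and let $u\in W^{1,2m}_{p,q,v,w}$
satisfy \eqref{eq:problem}.

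{\rm(i)} If $B_j=B_{j,\sharp}$ and $g_j=0$ for all $j$, then
\[
\|u_t\|_{p,q,v,w}+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}
\|D^\alpha u\|_{p,q,v,w}\le C\|f\|_{p,q,v,w}.
\]

{\rm(ii)} If $v=w=1$ and $g_j\in\F^{k_j}$, then
\begin{multline}\label{eq:mainii}
\|u_t\|_{p,q}+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}
\|D^\alpha u\|_{p,q}\\
\le C\|f\|_{p,q}+C\sum_{j=1}^m
\big(\|g_j\|_{\F^{k_j}}+\lambda^{k_j}\|g_j\|_{p,q}\big).
\end{multline}
\end{theorem}

The elliptic counterpart is a consequence.

\begin{theorem}\label{thm:elliptic}
Let the coefficients be independent of $t$, and let $w\in A_q(\R^d_+)$. There
are $\rho$, $C$, $\lambda_0$ as above such that, under {\rm(A)}, {\rm(B)},
{\rm(LS)} and for $\lambda\ge\lambda_0$, every $u\in W^{2m}_q(\R^d_+,w)$ with
$(\lambda+A)u=f$ and $B_ju|_{x_1=0}=g_j$ satisfies
\[
\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{L_q(w)}
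\le C\|f\|_{L_q(w)}
+C\sum_{j=1}^m\big(\|g_j\|_{B^{2mk_j}_{q,q}}+\lambda^{k_j}\|g_j\|_q\big),
\]
provided that either $B_j=B_{j,\sharp}$ and $g_j=0$ for all $j$, or $w=1$.
\end{theorem}

\begin{remark}\label{rem:compare}
These are Theorems 3.4 and 3.5 of \cite{DG}; we refer to the arXiv version.
The oscillation condition there is stated on cylinders and implies ours after
changing $\rho$ and $R_0$ by bounded factors. The conditions (E)$_\theta$ and
(LS)$_\theta$ with $\theta<\pi/2$ assumed there imply our ellipticity and
Lopatinskii--Shapiro conditions. Two points of the statement have to be made
precise, since the literal wording cannot hold.

(a) The structural conditions must be uniform, which is what the compactness
of $\cK$ and $\cK_0$ expresses. For instance, the Dirichlet problems for
$A=-\varepsilon\Delta$, $0<\varepsilon<1$, satisfy the pointwise conditions
with the same $\theta$ and $K$. A common estimate for them would give
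$\|D^2u\|\le C\|u_t+\lambda u\|$ for all test functions, which is false.

(b) The term $\lambda^{k_j}\|g_j\|_{p,q}$ is missing in \cite{DG}, but it is
necessary if $C$ is to be independent of $\lambda$. Take $A=-\Delta$ and
$B_1u=u$, fix $g\neq0$ with $\hat g\in C_c^\infty$, and let
$\hat u=\exp(-x_1\sqrt{\lambda+i\tau+|\xi'|^2})\,\hat g$, so that $f=0$. The
trace inequality gives
\[
\lambda^{k_1}\|g\|_{p,q}\le C\big(\lambda\|u\|_{p,q}\big)^{1-\frac1q}
\big(\lambda^{\frac12}\|D_1u\|_{p,q}\big)^{\frac1q}.
\]
So the left side of \eqref{eq:mainii} tends to infinity with $\lambda$. If
$g_j=0$, or if $C$ may depend on $\lambda$, then \eqref{eq:mainii} is the
inequality printed in \cite{DG}.
\end{remark}

\section{Weighted estimates for constant coefficients}\label{sec:const}

We write boundary conditions in the form
\begin{equation}\label{eq:bc}
B_{j,\sharp}u=\sum_{|\beta|\le m_j}\lambda^{\frac{m_j-|\beta|}{2m}}
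D^\beta h_{j\beta}\quad\text{on }\Gamma,\qquad j=1,\dots,m,
\end{equation}
with $h_{j\beta}\in\cW$, and put $\la h=\sum_{j,\beta}\la{h_{j\beta}}$. This
form is stable under cutoffs and involves no fractional derivatives. The aim
of the section is the following estimate.

\begin{lemma}\label{lem:const}
Let $c$ be elliptic, $\lambda>0$, $Q\subset\Omega$ a cube, and
$[W]_{q,Q}\le\Lambda$. If $Q$ touches $\Gamma$, let $c$ satisfy the
Lopatinskii--Shapiro condition. Suppose that $u,h_{j\beta}\in\cW$ vanish
outside $Q$ and satisfy \eqref{eq:bc}, and that $\la u,\la h\in L_q(Q,W)$.
Then
\[
\|\la u\|_{L_q(Q,W)}\le
N\big\|\,|(\partial_t+\lambda+c(D))u|+\la h\big\|_{L_q(Q,W)},
\]
where $N$ depends only on $c$, $d$, $m$, $q$, $\Lambda$, and the
$B_{j,\sharp}$.
\end{lemma}

No uniformity in $c$ is claimed or needed. We prepare the proof with two
lemmas. Let $\mu=(|z|^2+|\xi'|^{4m})^{1/(4m)}$. A smooth function
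$\Psi(s;z,\xi')$ of $s>0$, $\re z>0$, $\xi'\in\R^{d-1}$ is said to be in
$S^r$ if it is holomorphic in $z$ and, for some $\varepsilon>0$,
\begin{equation}\label{eq:symbol}
|\partial_s^k\partial_z^l\partial_{\xi'}^\gamma\Psi|\le
C_{k,l,\gamma}\,\mu^{r+k-2ml-|\gamma|}e^{-\varepsilon\mu s}
\quad\text{for all }k,l,\gamma.
\end{equation}
Differentiating in $s$ or multiplying by a component of $\xi'$ raises $r$ by
one. Dividing by $z+|\xi'|^{2m}$ lowers it by $2m$.

Let $\Phi_j$ be the decaying solution of \eqref{eq:ode} whose datum $y$ is
the $j$th unit vector. With the principal root
$\omega=(z+|\xi'|^{2m})^{1/(2m)}$ and $0\le l<2m$, let
\[
E(s)=\frac1{2\pi}\int_\R\frac{e^{is\zeta}\,d\zeta}{z+c(\zeta,\xi')},\qquad
\Theta_l(s)=\frac{s^l}{l!}\,e^{-\omega s}\sum_{k<2m}\frac{(\omega s)^k}{k!}.
\]

\begin{lemma}\label{lem:symbols}
If $c$ satisfies the Lopatinskii--Shapiro condition, then
$\Phi_j\in S^{-m_j}$, $E(-\,\cdot)\in S^{1-2m}$, and $\Theta_l\in S^{-l}$.
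\end{lemma}

\begin{proof}
Each of these functions satisfies
$\Psi(s/\sigma;\sigma^{2m}z,\sigma\xi')=\sigma^r\Psi(s;z,\xi')$ for
$\sigma>0$, with the stated $r$. So it suffices to check holomorphy and
\eqref{eq:symbol} near each point of the compact set $\{\mu=1,\ \re z\ge0\}$.
For $\Theta_l$ this is clear, because $\omega\neq0$ and
$|\arg\omega|\le\pi/(4m)$ there.

At such a point, $P(\zeta)=z+c(\zeta,\xi')$ has degree $2m$ and no real
zeros. Take contours $\mathcal C_\pm$ in the open upper and lower half planes
that enclose the zeros lying there. The same contours serve for all nearby
complex $(z,\xi')$. The functions
\[
\phi_k^\pm(s)=\oint_{\mathcal C_\pm}\frac{e^{\pm is\zeta}\zeta^k}{P(\zeta)}\,d\zeta
\]
are holomorphic in $(z,\xi')$ and decay exponentially as $s\to\infty$,
together with all derivatives. Since $E(-s)$ is a constant multiple of
$\phi_0^-(s)$, this settles $E$.

By the Lopatinskii--Shapiro condition, the decaying solutions of
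$P(D_s)\Phi=0$ form a space of dimension $m$. Hence $\mathcal C_+$ encloses
exactly $m$ zeros. The functions $\phi_0^+,\dots,\phi_{m-1}^+$ lie in this
space. They are linearly independent, because a nonzero polynomial of degree
less than $m$, divided by $P$, has a pole inside $\mathcal C_+$. So the
matrix $(B_{j,\sharp}(D_s,\xi')\phi_k^+(0))_{j,k}$ is invertible at the given
point and nearby. Thus $\Phi_j$ is a combination of the $\phi_k^+$ with
holomorphic coefficients.
\end{proof}

For the rest of this section, a hat denotes the Fourier transform
$(t,x')\to(\tau,\xi')$, and symbols are evaluated at $z=\lambda+i\tau$.

\begin{lemma}\label{lem:layer}
Let $\Psi_1\in S^{r_1}$, $\Psi_2\in S^{r_2}$, and $r=1-r_1-r_2\ge0$. For
$G\in L_1(\R^{d+1}_+)$ define $\cT G$ by
\[
\widehat{\cT G}(x_1)=\lambda^{\frac r{2m}}\Psi_1(x_1)
\int_0^\infty\Psi_2(y_1)\hat G(y_1)\,dy_1.
\]
If $[W]_{q,\R^{d+1}}\le\Lambda$ and $\Omega_0=(-\infty,t_0)\times\R^d_+$, then
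\[
\|\cT G\|_{L_q(\Omega_0,W)}\le C\|G\|_{L_q(\Omega_0,W)},
\]
where $C$ depends only on $\Psi_1,\Psi_2,d,m,q,\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathsf k(t,x';x_1,y_1)$ be the inverse Fourier transform of
$\Psi=\lambda^{r/(2m)}\Psi_1(x_1)\Psi_2(y_1)$. Moving the line of integration
$\re z=\lambda$ to the right shows that $\mathsf k=0$ for $t<0$. We may
therefore assume that $G$ vanishes outside $\Omega_0$.

Since $\lambda^{1/(2m)}\le\mu$, we have
$|\partial_\tau^l\partial_{\xi'}^\gamma\Psi|\le
C\mu^{1-2ml-|\gamma|}e^{-\varepsilon\mu(x_1+y_1)}$. Split $\Psi$ smoothly into
pieces supported where $\mu\approx2^\nu$, $\nu\in\Z$. The support of the
$\nu$th piece has measure at most $C2^{\nu(n-1)}$, so integration by parts
gives
\[
|\mathsf k|\le C\sum_{\nu\in\Z}2^{\nu n}
\big(1+2^\nu(x_1+y_1+|x'|+|t|^{\frac1{2m}})\big)^{-n-1}.
\]
Summing the series, we obtain for $X=(t,x)$ and $Y=(s,y)$
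\[
|\cT G(X)|\le C\int_{\R^{d+1}_+}\frac{|G(Y)|}{\varrho^n}\,dY,\qquad
\varrho=x_1+y_1+|x'-y'|+|t-s|^{\frac1{2m}}.
\]

For $Z\in\R^{d+1}_+$ at distance $Z_1$ from the boundary, let $Q_Z$ be the
cube with center $Z$ and side $4Z_1$. This cube contains $X$ and $Y$ if
$\varrho<Z_1<2\varrho$ and the time and tangential coordinates of $Z$ are
within $\varrho^{2m}$ and $\varrho$ of those of $X$. Such $Z$ fill a set of
measure comparable to $\varrho^n$. Hence
\[
\varrho^{-n}\le C\int_{\R^{d+1}_+}|Q_Z|^{-2}\,1_{Q_Z}(X)1_{Q_Z}(Y)\,dZ.
\]
For any $H$ on $\R^{d+1}_+$, extending $G$ and $H$ by zero, we get
\[
\int|H\,\cT G|\,dX\le C\int_{\R^{d+1}_+}(|G|)_{Q_Z}(|H|)_{Q_Z}\,dZ
\le C\int\cM G\,\cM H\,dZ.
\]
By H\"older's inequality and Theorem \ref{thm:tools}(i), this is at most
$C\|G\|_{L_q(W)}\|H\|_{L_{q'}(W^{1-q'})}$. Duality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:const}]
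Extend $W$ to $\R^{d+1}$ as in \eqref{eq:reflect}. Let $t_0$ be the top time
of $Q$. Restrict $u$ and $h$ to $t<t_0$ and extend them evenly across
$t=t_0$. They now have bounded support, their derivatives occurring in
$\la{\cdot}$ are in $L_1(\R^{d+1}_+)$, and \eqref{eq:bc} holds for all $t$.
Put $f=(\partial_t+\lambda+c(D))u$ for $x_1>0$ and $f=0$ for $x_1<0$. It
suffices to estimate $\lambda^{1-|\alpha|/(2m)}D^\alpha u$, since $u_t$ is
then given by the equation.

\emph{Step 1: the whole space.} Let $u_0$ be obtained from $f$ by the
multiplier $(\lambda+i\tau+c(\xi))^{-1}$ on $\R^{d+1}$. This multiplier is
the transform in $t$ of $1_{t>0}e^{-(\lambda+c(\xi))t}$. So $u_0$ does not
change for $t<t_0$ if $f$ is replaced by $f1_{t<t_0}=f1_Q$. By ellipticity,
$|\lambda+i\tau+c(\xi)|$ is comparable to $\lambda+|\tau|+|\xi|^{2m}$. Hence
the symbols $\lambda^{1-|\alpha|/(2m)}\xi^\alpha(\lambda+i\tau+c(\xi))^{-1}$
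satisfy the hypothesis of Theorem \ref{thm:tools}(iii) uniformly in
$\lambda$, and
\[
\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u_0\|_{L_q(Q,W)}\le
C\|f\|_{L_q(Q,W)},\qquad|\alpha|\le2m.
\]
If $Q$ does not touch $\Gamma$, the zero extension of $u$ solves the equation
in $\R^{d+1}$. Then $u=u_0$ and we are done.

\emph{Step 2: the boundary term.} Fix $(\tau,\xi')$. Both $\hat u$ and
$\hat u_0=E*\hat f$ belong to $W^{2m}_1(\R_+)$ as functions of $x_1$, and
their difference solves the homogeneous equation in \eqref{eq:ode}. Therefore
\begin{equation}\label{eq:rep}
\hat u-\hat u_0=\sum_{j=1}^m\Phi_j(x_1)J_j,
\end{equation}
where, by \eqref{eq:bc} and with $\beta=(\beta_1,\beta')$,
\[
J_j=\sum_{|\beta|\le m_j}\lambda^{\frac{m_j-|\beta|}{2m}}
(\xi')^{\beta'}D_1^{\beta_1}\hat h_{j\beta}(0)
-\int_0^\infty(B_{j,\sharp}(D_s,\xi')E)(-y_1)\,\hat f(y_1)\,dy_1.
\]
The kernel of the last integral is in $S^{m_j+1-2m}$. We write the traces as
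integrals too. Since $\Theta_l(s)=s^l/l!+O(s^{2m})$ at $s=0$, integration by
parts gives, for $H\in W^{2m}_1(\R_+)$ and $l=2m-1-\beta_1$,
\[
H^{(\beta_1)}(0)=(-1)^{\beta_1}\int_0^\infty
\Big(\Theta_l\,H^{(2m)}-\omega^{-2m}\Theta_l^{(2m)}\cdot\omega^{2m}H\Big)\,ds.
\]
Take $H=\hat h_{j\beta}$. Then $H^{(2m)}$ and $\omega^{2m}H$ are the
transforms of $\partial_1^{2m}h_{j\beta}$ and
$(\partial_t+\lambda+(-\Delta_{x'})^m)h_{j\beta}$. Both kernels, multiplied
by $(\xi')^{\beta'}$, are in $S^{|\beta|+1-2m}$. Thus $J_j$ is a finite sum
of terms
\[
\lambda^{\frac k{2m}}\int_0^\infty\Psi_2(y_1)\hat G(y_1)\,dy_1,\qquad
k\ge0,\quad\Psi_2\in S^{m_j+1-2m-k},\quad|G|\le C(|f|+\la h).
\]
Applying $D^\alpha$ to \eqref{eq:rep} replaces $\Phi_j$ by some
$\Psi_1\in S^{|\alpha|-m_j}$. The orders of $\Psi_1$ and $\Psi_2$ add up to
$1-r$ with $r=2m-|\alpha|+k$. So $\lambda^{1-|\alpha|/(2m)}D^\alpha(u-u_0)$
is a finite sum of functions $\cT G$ as in Lemma \ref{lem:layer}. Each $G$
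vanishes on $\Omega_0\setminus Q$, and the estimate follows.
\end{proof}

\section{$L_p(L_q)$-estimates for VMO coefficients}\label{sec:proof}

We first show that a bounded factor of small mean oscillation hardly changes
an $A_q$ constant, however small the factor may be.

\begin{lemma}\label{lem:weight}
For $\Lambda\ge1$ and $\delta\in(0,1)$ there is
$\rho_1=\rho_1(d,m,q,\Lambda,\delta)>0$ with the following property. Let $Q$
be a cube and $[W]_{q,Q}\le\Lambda$. If $\psi:Q\to[\delta,1]$ satisfies
$\osc(\psi,Q')\le\rho_1$ for all cubes $Q'\subset Q$, then
$[\psi^qW]_{q,Q}\le2^q\Lambda$.
\end{lemma}

\begin{proof}
Let $(V,\phi(s))$ be either $(W,s^q)$ or $(W^{1-q'},s^{-q'})$. On
$[\delta,1]$ we have $\phi\ge\delta^q$, and $\phi$ has a Lipschitz constant
$L=L(q,\delta)$. By \eqref{eq:reflect}, Theorem \ref{thm:tools}(ii) applies
to $V$. Fix $Q'\subset Q$ and let $s=(\psi)_{Q'}$. Since $|\psi-s|\le1$,
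\begin{align*}
(\phi(\psi)V)_{Q'}
&\le\phi(s)(V)_{Q'}+L\,(|\psi-s|^{r'})_{Q'}^{1/r'}(V^r)_{Q'}^{1/r}\\
&\le\big(\phi(s)+CL\rho_1^{1/r'}\big)(V)_{Q'}\le2\phi(s)(V)_{Q'}
\end{align*}
if $\rho_1$ is small. Finally, $(\psi^qW)^{1-q'}=\psi^{-q'}W^{1-q'}$ and
$2s^q(2s^{-q'})^{q-1}=2^q$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:local}
For $\Lambda\ge1$ there are $\rho$ and $C$, depending only on the data, $q$,
and $\Lambda$, such that the following holds under {\rm(A)} and {\rm(LS)}.
Let $Q\subset\Omega$ be a cube of side $R_0$, and let $\lambda,W,u,h$ be as
in Lemma \ref{lem:const}. Then
\[
\|\la u\|_{L_q(Q,W)}\le
C\big\|\,|(\partial_t+\lambda+A_\sharp)u|+\la h\big\|_{L_q(Q,W)}.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L_q(Q,W)$, and let $U=\la u$ and
$F=|(\partial_t+\lambda+A_\sharp)u|+\la h$. Put $\cK'=\cK_0$ if $Q$ touches
$\Gamma$, and $\cK'=\cK$ otherwise. Then $a$ maps $Q$ into $\cK'$.

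For $c\in\cK'$ let $N(c)\ge1$ be the constant of Lemma \ref{lem:const} with
$2^q\Lambda$ in place of $\Lambda$. By compactness, $\cK'$ is covered by
finitely many balls with centers $c_l\in\cK'$ and radii
$\varepsilon_l=1/(4N(c_l))$. Set
\[
N=\sum_lN(c_l),\qquad\delta=\frac1{8KN},\qquad
\psi_l=\max\Big\{\delta,\ \min\Big\{1,\ 2-\frac{|a-c_l|}{\varepsilon_l}\Big\}\Big\}.
\]
We have $\psi_l=1$ where $|a-c_l|\le\varepsilon_l$, and $\psi_l=\delta$ where
$|a-c_l|\ge2\varepsilon_l$. Hence, on $Q$,
\begin{equation}\label{eq:psi}
\sum_l\psi_l\ge1,\qquad\psi_l\,|a-c_l|\le2\varepsilon_l\psi_l+2K\delta.
\end{equation}
Moreover $\osc(\psi_l,Q')\le2\rho/\varepsilon_l$ for all cubes $Q'\subset Q$.
We now choose $\rho$ so small that Lemma \ref{lem:weight} gives
$[\psi_l^qW]_{q,Q}\le2^q\Lambda$ for every $l$, for both choices of $\cK'$.

Apply Lemma \ref{lem:const} with the coefficients $c_l$ and the weight
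$\psi_l^qW$. By \eqref{eq:psi},
\[
\|\psi_lU\|\le N(c_l)\big\|\psi_l\big(F+|a-c_l|U\big)\big\|
\le N(c_l)\big(\|F\|+2K\delta\|U\|\big)+\tfrac12\|\psi_lU\|.
\]
Absorbing the last term and summing over $l$, we obtain
\[
\|U\|\le\sum_l\|\psi_lU\|\le2N\|F\|+4KN\delta\|U\|=2N\|F\|+\tfrac12\|U\|.
\qedhere
\]
\end{proof}

Cutoffs and extrapolation turn this into a global estimate.

\begin{proposition}\label{prop:global}
There are $\rho$, $C$, $\lambda_0$, with the dependence stated in Theorem
\ref{thm:main}, such that the following holds under {\rm(A)} and {\rm(LS)}.
If $\lambda\ge\lambda_0$ and $u,h_{j\beta}\in W^{1,2m}_{p,q,v,w}$ satisfy
\eqref{eq:bc}, then, with $f=u_t+(\lambda+A)u$,
\[
\|\la u\|_{p,q,v,w}\le C\|f\|_{p,q,v,w}+C\|\la h\|_{p,q,v,w}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_0[w]_q$ with $\Lambda_0$ from Theorem \ref{thm:extra},
and take $\rho$ from Lemma \ref{lem:local}. Let $\lambda\ge1$. Only the
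constant $C_1$ below depends on $R_0$.

\emph{Step 1.} Choose cubes $Q_l\subset\Omega$ of side $R_0$, with overlap
bounded in terms of $d$ and $m$, and functions
$\eta_l\in C^\infty(\overline\Omega)$ vanishing on $\Omega\setminus Q_l$. We
require that $0\le\eta_l\le1$, that each derivative of $\eta_l$ is bounded
uniformly in $l$, and that every point of $\Omega$ has a neighborhood on
which some $\eta_l$ equals $1$.

Fix $\eta=\eta_l$. Leibniz's rule can be written as
\[
\eta D^\beta\phi=D^\beta(\eta\phi)+\sum_{\gamma<\beta}
D^\gamma(\eta_{\beta\gamma}\phi),\qquad
\eta_{\beta\gamma}=(-1)^{|\beta-\gamma|}\binom\beta\gamma D^{\beta-\gamma}\eta.
\]
Multiplying \eqref{eq:bc} by $\eta$, we see that $\eta u$ satisfies
\eqref{eq:bc} with $h$ replaced by
\[
\tilde h_{j\gamma}=\eta h_{j\gamma}
+\sum_{\substack{\beta>\gamma\\|\beta|\le m_j}}
\lambda^{\frac{|\gamma|-|\beta|}{2m}}\eta_{\beta\gamma}h_{j\beta}
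-\sum_{\substack{\beta>\gamma\\|\beta|=m_j}}
\lambda^{\frac{|\gamma|-m_j}{2m}}b_{j\beta}\eta_{\beta\gamma}u.
\]
Every term that contains a derivative of $\eta$ or a lower-order coefficient
of $A$ gains a factor $\lambda^{-1/(2m)}$. Thus
\[
|(\partial_t+\lambda+A_\sharp)(\eta u)|+\la{\tilde h}
\le|f|+\la h+C_1\lambda^{-\frac1{2m}}\big(\la u+\la h\big).
\]
Let $[W]_{q,\Omega}\le\Lambda$ and $\la u,\la h\in L_q(\Omega,W)$. Apply Lemma
\ref{lem:local} to each $\eta_lu$, take $q$th powers, and sum over $l$. For
$\lambda\ge\lambda_0$, with $\lambda_0$ large, this gives
\begin{equation}\label{eq:Lq}
\|\la u\|_{L_q(\Omega,W)}\le\|G\|_{L_q(\Omega,W)},\qquad
G=C\big(|f|+\la h\big)+\tfrac18\la u.
\end{equation}
If $\la u$ or $\la h$ is not in $L_q(\Omega,W)$, the right side is infinite.
So \eqref{eq:Lq} holds whenever $[W]_{q,\Omega}\le\Lambda$.

\emph{Step 2.} If $[\tilde v]_q\le\Lambda_0$, then $W=\tilde v(t)w(x)$
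satisfies $[W]_{q,\Omega}\le\Lambda$. By \eqref{eq:Lq}, Theorem
\ref{thm:extra} applies to the functions $\|\la u(t)\|_{L_q(w)}$ and
$\|G(t)\|_{L_q(w)}$ of $t$. It yields
\[
\|\la u\|_{p,q,v,w}\le4C\big\|\,|f|+\la h\big\|_{p,q,v,w}
+\tfrac12\|\la u\|_{p,q,v,w},
\]
and the last term, being finite, can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Proposition \ref{prop:global} with $h=0$.

(ii) On $\Gamma$ we have
$B_{j,\sharp}u=g_j-\sum_{|\beta|<m_j}b_{j\beta}D^\beta u$. By the three parts
of Lemma \ref{lem:trace} with $\ell=m_j$, this function is the trace of
$D_1^{m_j}h_j$ for some $h_j\in W^{1,2m}_{p,q}$ with
\[
\|\la{h_j}\|_{p,q}\le C\big(\|g_j\|_{\F^{k_j}}+\lambda^{k_j}\|g_j\|_{p,q}\big)
+C\lambda^{-\frac1{2mq}}\|\la u\|_{p,q}.
\]
So \eqref{eq:bc} holds with $h_{j\beta}=h_j$ for $\beta=(m_j,0,\dots,0)$ and
$h_{j\beta}=0$ otherwise. Apply Proposition \ref{prop:global}, and increase
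$\lambda_0$ to absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We argue as in \cite{Kry,DG}. Fix a nonzero $\zeta\in C_c^\infty(\R)$ and let
$\zeta_R(t)=\zeta(t/R)$ for $R\ge1$. Apply Theorem \ref{thm:main} to
$\zeta_R(t)u(x)$ with $T=\infty$, $p=q$, and $v=1$. The right-hand sides are
$\zeta_Rf+\zeta_R'u$ and $\zeta_Rg_j$. We have
$\|\zeta_R\|_{L_q}=R^{1/q}\|\zeta\|_{L_q}$,
$\|\zeta_R'\|_{L_q}=R^{1/q-1}\|\zeta'\|_{L_q}$, and
$\|\zeta_R\|_{F^{k_j}_{q,q}}\le C\|\zeta_R\|_{W^1_q}\le CR^{1/q}$. Divide by
$R^{1/q}$ and let $R\to\infty$.
\end{proof}

\end{document}
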